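\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of boundary determination\\ for harmonic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Joshi and Lionheart that, in dimension
greater than two, the full symbol of the Dirichlet-to-Neumann map for harmonic
$k$-forms determines the Taylor series of the metric at the boundary. The proof
neither factorizes the Laplacian nor composes pseudo-differential operators. The
symbol is read off from approximate solutions, and each normal derivative of the
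metric is recovered from one elementary integral. The same integral tells us
when a single diagonal component of the symbol suffices. The exceptions differ
from those originally stated, and we show by examples that our list is exact.
\end{abstract}

\section{Introduction}

Boundary determination for an elliptic system is usually modelled on the scalar
argument of Lee and Uhlmann~\cite{lu}. One factorizes the operator near the
boundary, identifies one factor with the Dirichlet-to-Neumann map, and analyses
the symbol of that factor. Joshi and Lionheart~\cite{jl} carried this out for the
Laplacian on $k$-forms, using a calculus of pseudo-differential operators which
depend on the distance to the boundary. Their result is the first step in the
recovery of a real-analytic manifold from its harmonic forms by Krupchyk, Lassas
and Uhlmann~\cite{klu}. Here we prove it by solving a sequence of ordinary
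differential equations with constant coefficients. The only result on boundary
value problems that we quote is the well-posedness of the Dirichlet problem.

Throughout, $(M,g)$ is a smooth compact orientable Riemannian manifold of
dimension $n>2$, each component of which has non-empty boundary, and
$\Delta=d\delta+\delta d$ acts on $k$-forms. Let $x=(x_1,\dots,x_{n-1})$ be a
chart on an open set $U\subset\p M$ and let $t=x_n$ be the distance to the
boundary. In these boundary normal coordinates
\[
g=dt^2+h_t ,
\]
where $h_t$ is a family of metrics on $\p M$. We write a $k$-form as
$u=\sum_I u_I\,dx_I$, put $\p_tu=\sum_I(\p_tu_I)\,dx_I$, and define
\[
\Lambda_g:\ u|_{\p M}\longmapsto(\p_tu)|_{\p M},\qquad\text{where }\Delta u=0 .
\]
The restrictions keep all the components $u_I$, including those with $n\in I$.

A pseudo-differential operator $P$ of order one is classical if, for each
$\varphi\in C_c^\infty(U)$, the symbol $e^{-ix\cdot\xi}P(\varphi e^{ix\cdot\xi})$
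has an asymptotic expansion in terms homogeneous in $\xi$ of degrees
$1,0,-1,\dots$. The expansion on an open set where $\varphi=1$ is the full symbol.
For $\Lambda_g$ it is a matrix in the frame $dx_I$. When two metrics are compared,
each is written in its own boundary normal coordinates over the same chart $U$.

\begin{thm}\label{thm:main}
Let $(M,g)$ be as above and let $0\le k\le n$.

\noindent(i) $\Lambda_g$ is a classical pseudo-differential operator of order one.

\noindent(ii) The full symbol of $\Lambda_g$ determines the Taylor series of $g$
at the boundary, in boundary normal coordinates. The single diagonal component
corresponding to any one $dx_I$ already does so, except when
\begin{equation}\label{eq:exc}
n\notin I\ \text{ and }\ k=\tfrac{n-2}{2},\qquad\text{or}\qquad
n\in I\ \text{ and }\ k\in\left\{\tfrac n2,\tfrac{n+2}{2}\right\}.
\end{equation}
For every $k$ there is a multi-index $I$ which is not exceptional.
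\end{thm}

This is Theorem~1.1 of~\cite{jl}, with one necessary correction. That theorem
excludes the components with $n\notin I$, $k=(n-1)/2$ and with $n\in I$,
$k=(n+1)/2$, and no others. These exclusions turn out to be unnecessary. On the
other hand, in each of the cases~\eqref{eq:exc} the diagonal component does
\emph{not} determine the Taylor series, as we prove in Section~\ref{sec:exc}. So
if the statement in~\cite{jl} is read as saying that some permitted component
suffices, Theorem~\ref{thm:main} proves all of it. If it is read as saying that
every permitted component suffices, it is false in the cases~\eqref{eq:exc}, and
Theorem~\ref{thm:main} proves all the others. Section~\ref{sec:exc} is not used in
the proof of the theorem.

The ingredients have precedents. From~\cite{jl}, which follows Joshi and
McDowall~\cite{jmcd}, we take the plan of comparing two metrics at the first order
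where they differ, counting a factor $t$ against a derivative, and showing first
that the difference is conformal. The recursion~\eqref{eq:rec} is the classical
construction of the symbol of a Poisson operator~\cite{seeley,bdm}, and
recognizing a pseudo-differential operator by its action on oscillating functions
goes back to H\"ormander~\cite{hor}. Oscillating Dirichlet data were used for
scalar boundary determination in~\cite{kv,nt,ky}. The closest recent work is that
of Jin and Wang~\cite{jw}, in which the block form~\eqref{eq:block} of the
Laplacian appears. They use the factorization of~\cite{jl} and its Riccati
recursion to prove boundary determination for a different Dirichlet-to-Neumann
operator on forms, and they too find that $n=2k+2$ is critical.

Our contribution is a way of combining these ideas that removes most of the work.
We need no factorization, no regularity theory for pseudo-differential heat
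equations and no symbol calculus with a parameter. The reduction to a Euclidean
model and the Hodge star computations in~\cite{jl} are replaced by Euler's
identity for a homogeneous function.

\section{Boundary Conditions}\label{sec:bc}

We shall use the following standard fact; see~\cite[\S3.4]{schwarz} for
solvability and uniqueness and~\cite[Ch.~5]{taylor} for the estimate. For smooth
$b$ and $f$ there is a unique smooth $k$-form $v$ with $\Delta v=b$ and
$v|_{\p M}=f$, and
$\|v\|_{H^{q+2}}\le C_q(\|b\|_{H^q}+\|f\|_{H^{q+3/2}})$ for every integer $q\ge0$.
By Sobolev embedding, $\Lambda_g$ is therefore continuous on smooth data, and
\begin{equation}\label{eq:est}
\|\p_tv\|_{C^q(\p M)}\le C_q\|\Delta v\|_{C^{q+n}(M)}\qquad\text{if }v|_{\p M}=0 .
\end{equation}

Near the boundary write $u=\alpha+dt\wedge\beta$, where $\alpha$ and $\beta$ are
tangential, that is, contain no $dt$. Let $d_\p,\delta_\p,\Delta_\p$ be the
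operators of $(\p M,h_t)$. The $L^2$ product of tangential $j$-forms is obtained
by integrating against $dx\,dt$ with the matrix $W=W(h_t)$, where
\[
W(h)_{JK}=\sqrt{\det h}\;\langle dx_J,dx_K\rangle_h,\qquad |J|=|K|=j .
\]
The formal adjoint of $\p_t$ on such forms is thus $-\p_t-A$, with
$A=W^{-1}\p_tW$. Computing $d$ and taking its adjoint gives
\begin{equation}\label{eq:dd}
du=d_\p\alpha+dt\wedge(\p_t\alpha-d_\p\beta),\qquad
\delta u=\delta_\p\alpha-(\p_t+A)\beta-dt\wedge\delta_\p\beta .
\end{equation}
All we need to know about $W$ is that it is smooth in $h$ and homogeneous of
degree $(n-1)/2-j$.

Joshi and Lionheart also consider the natural Dirichlet-to-Neumann map
\[
\Pi_g:(i^*u,\ i^*{*u})\longmapsto(i^*{*du},\ i^*\delta u),\qquad\Delta u=0,
\]
where $i:\p M\to M$ is the inclusion; see also~\cite{ss}. Write $\Pi_{\tau\tau}$
and $\Pi_{\nu\nu}$ for its first and second diagonal blocks. Their corollary
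follows, with fewer excluded degrees.

\begin{cor}\label{cor:nat}
The map $\Pi_g$ is a classical pseudo-differential operator of order one, and its
full symbol determines the Taylor series of $g$ at the boundary. The full symbol
of $\Pi_{\tau\tau}$ suffices if $k\notin\{(n-2)/2,\,n\}$, and that of
$\Pi_{\nu\nu}$ suffices if $k\notin\{0,\,(n+2)/2\}$.
\end{cor}

\noindent We prove this at the end of the next section.

\section{Approximate solutions and symbol calculation}\label{sec:symb}

Composing the two formulae~\eqref{eq:dd}, we find that on pairs $(\alpha,\beta)$
\begin{equation}\label{eq:block}
\Delta=-\p_t^2+\Delta_\p-A\p_t+
\begin{pmatrix}0&Ad_\p-d_\p A\\ \dot\delta_\p&-\dot A\end{pmatrix},
\end{equation}
where a dot means that the coefficients are differentiated in $t$.

Give $\xi$ and $\p_t$ weight $1$, give $t$ weight $-1$, and give $x$ and $\p_x$
weight $0$. Expanding the coefficients of $\Delta$ in powers of $t$ and collecting
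terms of equal weight, we obtain
\[
e^{-ix\cdot\xi}\,\Delta\,e^{ix\cdot\xi}\sim L_0+L_1+L_2+\cdots,\qquad
L_0=-\p_t^2+\rho^2,\qquad\rho=|\xi|_{h_0}.
\]
Here $L_j$ is a differential operator in $(x,t)$, polynomial in $(t,\xi)$, of
weight $2-j$.

Let $\E_m$ be the space of finite sums of terms $c(x,\xi)\,t^je^{-t\rho}$, where
$j\ge0$ and the matrix $c$ is smooth for $\xi\ne0$ and homogeneous of degree
$m+j$ in $\xi$. Its elements are $O(|\xi|^m)$ for $t\ge0$, locally uniformly in
$x$. An operator of weight $w$ maps $\E_m$ to $\E_{m+w}$, and $\p_\xi$ maps $\E_m$
to $\E_{m-1}$. For a polynomial $P(t)$ we have
$L_0(Pe^{-t\rho})=(2\rho P'-P'')e^{-t\rho}$. Hence for each $b\in\E_m$ there is a
unique $a\in\E_{m-2}$ with $L_0a=b$ and $a|_{t=0}=0$. Integrating by parts twice,
\begin{equation}\label{eq:green}
\p_ta|_{t=0}=\int_0^\infty e^{-t\rho}\,b\,dt .
\end{equation}
We may therefore define $a_j\in\E_{-j}$ by $a_0=e^{-t\rho}\,\Id$ and
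\begin{equation}\label{eq:rec}
L_0a_j=-(L_1a_{j-1}+\dots+L_ja_0),\qquad a_j|_{t=0}=0\qquad(j\ge1).
\end{equation}
Put $p_{1-j}=\p_ta_j|_{t=0}$. It is homogeneous of degree $1-j$, and
$p_1=-\rho\,\Id$.

\begin{prop}\label{prop:symbol}
$\Lambda_g$ is a classical pseudo-differential operator with full symbol
$p_1+p_0+p_{-1}+\cdots$.
\end{prop}

\begin{proof}
Fix $\varphi\in C_c^\infty(U)$ and define $a_j^\varphi$ by~\eqref{eq:rec}, starting
from $\varphi a_0$ in place of $a_0$. The recursion is local in $x$, so
$a_j^\varphi$ vanishes off $\supp\varphi$ and equals $a_j$ on any open set where
$\varphi=1$. Let $\chi(t)$ be a cut-off to the collar, equal to $1$ near $t=0$, and
for $|\xi|\ge1$ put
\[
u_N=\chi\,e^{ix\cdot\xi}\,(a_0^\varphi+\dots+a_N^\varphi).
\]
The columns of $u_N$ are smooth $k$-forms on $M$, and
$u_N|_{\p M}=\varphi e^{ix\cdot\xi}\,\Id$.

Apply $\Delta$, expanding its coefficients to order $N$ in $t$ with remainder. By
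\eqref{eq:rec}, all terms of weight at least $2-N$ cancel. What remains is a finite
sum of terms $e^{ix\cdot\xi}\psi(x,t)\,b$ with $\psi$ smooth, $b\in\E_m$ and
$m\le1-N$. This includes the terms in which $\chi$ is differentiated, since they are
divisible by any power of $t$. Hence $\p_\xi^\gamma\Delta u_N=O(|\xi|^{q+1-N})$ in
$C^q(M)$. Now apply~\eqref{eq:est} to the difference between $u_N$ and the harmonic
extension of its boundary value, and to the $\xi$-derivatives of this difference:
\[
\Bigl\|\p_\xi^\gamma\Bigl(\Lambda_g(\varphi e^{ix\cdot\xi})
-e^{ix\cdot\xi}\sum_{j\le N}\p_ta_j^\varphi|_{t=0}\Bigr)\Bigr\|_{C^q(\p M)}
\le C_{\gamma,q,N}\,|\xi|^{q+n+1-N}.
\]
Since $N$ is arbitrary, $e^{-ix\cdot\xi}\Lambda_g(\varphi e^{ix\cdot\xi})$ is a
classical symbol on $U$ with homogeneous terms $\p_ta_j^\varphi|_{t=0}$. For the
same reason, away from $\supp\varphi$ all derivatives of
$\Lambda_g(\varphi e^{ix\cdot\xi})$ decrease rapidly in $\xi$. Finally, by Fourier
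inversion and the continuity of $\Lambda_g$,
\[
\Lambda_g(\varphi f)=(2\pi)^{1-n}\int\Lambda_g(\varphi e^{ix\cdot\xi})\,\hat f(\xi)\,d\xi
\]
for smooth $f$ with compact support in $U$. So $\Lambda_g\varphi$ is
pseudo-differential with this symbol, and its kernel is smooth off the diagonal.
A partition of unity completes the proof.
\end{proof}

This proves Theorem~\ref{thm:main}(i). For part (ii) we compare $g$ with a second
metric, whose associated objects carry a tilde. Fix $I$ and put
$J=I\setminus\{n\}$. For a symmetric tensor $r$ on $U$, let
\[
Q(r)=W(h_0)^{-1}\,\frac{d}{d\theta}W(h_0+\theta r)\Big|_{\theta=0}
\]
on tangential forms of degree $|J|$, and let $Q_J(r)$ be its diagonal entry at
$dx_J$. This is linear in $r$, and Euler's identity gives
\begin{equation}\label{eq:euler}
2Q_J(h_0)=n-1-2|J| .
\end{equation}
In $r(\xi,\xi)$ the indices are raised with $h_0$.

\begin{lemma}\label{lem:diff}
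Suppose that $\tilde h_t-h_t=t^lr+O(t^{l+1})$ over $U$, with $l\ge1$. Then
\begin{equation}\label{eq:diff}
(\tilde p_{1-l}-p_{1-l})_{II}
=\frac{l!}{(2\rho)^{l+1}}\Bigl(r(\xi,\xi)-2\sigma Q_J(r)\,\rho^2\Bigr),
\end{equation}
where $\sigma=-1$ if $n\in I$ and $l\ge2$, and $\sigma=1$ otherwise.
\end{lemma}

\begin{proof}
Subtract the two expressions~\eqref{eq:block}. The coefficients of
$\tilde\Delta_\p-\Delta_\p$ are $O(t^l)$, and its principal symbol is
$-t^lr(\xi,\xi)\,\Id+O(t^{l+1})$. Also $\tilde A-A=lt^{l-1}Q(r)+O(t^l)$. The
off-diagonal blocks differ by first order operators with coefficients
$O(t^{l-1})$. Every term of the difference therefore has weight at most $2-l$.
Thus $\tilde L_j=L_j$ for $j<l$, and
\[
(\tilde L_l-L_l)_{II}
=-t^lr(\xi,\xi)-Q_J(r)\bigl(lt^{l-1}\p_t+\epsilon\,l(l-1)t^{l-2}\bigr),
\]
where $\epsilon=1$ if $n\in I$ and $\epsilon=0$ if not. By~\eqref{eq:rec},
$\tilde a_j=a_j$ for $j<l$, and
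\[
L_0(\tilde a_l-a_l)=-(\tilde L_l-L_l)\,a_0 .
\]
As $a_0=e^{-t\rho}\,\Id$ is scalar, \eqref{eq:green} shows that the left side
of~\eqref{eq:diff} equals
\[
\int_0^\infty e^{-2t\rho}\Bigl(t^lr(\xi,\xi)
-Q_J(r)\bigl(lt^{l-1}\rho-\epsilon\,l(l-1)t^{l-2}\bigr)\Bigr)\,dt .
\]
Now use $\int_0^\infty t^je^{-2t\rho}\,dt=j!/(2\rho)^{j+1}$, noting that the last
term is absent when $l=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that the $II$ components of the two full symbols agree over $U$, and that
$I$ is not exceptional. Since $(p_1)_{II}=-|\xi|_{h_0}$, we have $\tilde h_0=h_0$.
Assume inductively that $\tilde h_t-h_t=t^lr+O(t^{l+1})$ with $l\ge1$. The right
side of~\eqref{eq:diff} vanishes for all $\xi\neq0$, so $r=\lambda h_0$ with
$\lambda=2\sigma Q_J(r)$. By~\eqref{eq:euler},
\begin{equation}\label{eq:last}
\lambda=\sigma\,(n-1-2|J|)\,\lambda .
\end{equation}
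Hence $r=0$ unless $n-1-2|J|=\sigma$. If $n\notin I$, this equation says that
$k=(n-2)/2$. If $n\in I$, it says that $k=n/2$ when $l=1$ and that $k=(n+2)/2$ when
$l\ge2$. These are the cases~\eqref{eq:exc}, so $r=0$. By induction
$\tilde h_t-h_t$ vanishes to infinite order at $t=0$.

It remains to find a non-exceptional $I$ for each $k$. If $0<k<n$, multi-indices
of both kinds exist, and~\eqref{eq:exc} rules out at most one kind. If $k=0$ or
$k=n$, the only multi-index is not exceptional, because $n>2$.
\end{proof}

The components excluded in~\cite{jl} are those for which the factor $n-1-2|J|$
is zero. Equation~\eqref{eq:last} shows that what matters is whether it equals
$\sigma$.

\begin{proof}[Proof of Corollary~\ref{cor:nat}]
Let $*_\p$ be the Hodge star of $h_0$. At $t=0$ we have $i^*u=\alpha$ and
$i^*{*u}=\pm{*_\p}\beta$, so~\eqref{eq:dd} and Theorem~\ref{thm:main}(i) show that
$\Pi_g$ is classical of order one. They also give
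$\Pi_{\tau\tau}=\pm{*_\p}\Lambda_{\tau\tau}$, where $\Lambda_{\tau\tau}$ is the
tangential block of $\Lambda_g$. Let $k\notin\{(n-2)/2,n\}$. If two metrics give
the same principal symbol $\pm|\xi|_{h_0}{*_\p}$, the ratio of their norms is
independent of $\xi$, so $\tilde h_0=\lambda h_0$. Scaling then gives
$\lambda^{(n-2)/2-k}=1$, so $\lambda=1$. Thus $*_\p$ and the full symbol of
$\Lambda_{\tau\tau}$ are determined, and Theorem~\ref{thm:main}(ii) applies with
any $I\not\ni n$. Replacing $u$ by $*u$ identifies $\Pi_{\nu\nu}$ in degree $k$ with
$\pm\Pi_{\tau\tau}$ in degree $n-k$, which gives the assertion about $\Pi_{\nu\nu}$.
Since $n>2$, every $k$ satisfies one of the two conditions.
\end{proof}

\section{The exceptional components}\label{sec:exc}

The failure of~\eqref{eq:last} to force $\lambda=0$ leaves open whether lower
order terms of the same component could supply the missing information. In
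general they do not.

\begin{prop}\label{prop:sharp}
In each of the cases~\eqref{eq:exc} there are two metrics on
$\mathbb{T}^{n-1}\times[0,1]$ whose Taylor series in boundary normal coordinates
differ, although the $II$ components of their full symbols agree.
\end{prop}

\begin{proof}
We use metrics which agree near the second boundary component and have the form
$dt^2+F(t)^2|dx|^2$ near $t=0$, with $F(0)=1$. On $j$-forms we then have
$A=(n-1-2j)\dot F/F$, while $d_\p$, $\delta_\p$ and $\Delta_\p$ act on the frequency
$\xi$ as $i\xi\wedge{}$, $-iF^{-2}\iota_\xi$ and $F^{-2}\rho^2$. Here $\iota_\xi$ is
Euclidean contraction. Put
\[
\mu=\frac n2-k,\qquad s=\int_0^t\frac{dt}{F},\qquad c=\dot F,\qquad
y=F^{\mu-1}\alpha,\qquad z=F^{\mu}\beta .
\]
With primes denoting $\p_s=F\p_t$, so that $F'=cF$, the equation $\Delta u=0$
becomes, by~\eqref{eq:block},
\begin{equation}\label{eq:warp}
\begin{aligned}
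-y''+\bigl(\rho^2+(\mu-1)^2c^2+(\mu-1)c'\bigr)y&=2ic\,\xi\wedge z,\\
-z''+\bigl(\rho^2+(\mu+1)^2c^2-(\mu+1)c'\bigr)z&=-2ic\,\iota_\xi y .
\end{aligned}
\end{equation}
By Proposition~\ref{prop:symbol}, the full symbol is computed from the unique
formal solution $\sum a_j$, $a_j\in\E_{-j}$, with the given boundary value. Our
substitutions preserve this class of series, since
$e^{-t\rho}=e^{-s\rho}e^{(s-t)\rho}$ and $(s-t)\rho=O(s^2\rho)$ has negative
weight. We may therefore work with formal solutions of~\eqref{eq:warp}.

\medskip
\noindent\emph{The cases $\mu=1$, $n\notin I$ and $\mu=0$, $n\in I$.}
Take $F=1\pm t$, so that $c=\pm1$. The map $(y,z)\mapsto(y,-z)$ carries solutions
for one sign to solutions for the other. So the diagonal blocks of
$(y,z)|_{s=0}\mapsto(y',z')|_{s=0}$ are the same for the two metrics. If $\mu=1$ then
$y=\alpha$, and if $\mu=0$ then $z=\beta$. In either case the block of the symbol
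containing the $II$ component is the same for both metrics.

\medskip
\noindent\emph{The case $\mu=-1$, $n\in I$.}
Take $c\sim c_1s+c_2s^2+\cdots$. As $c(0)=0$, the normal block of the symbol is the
map $z_0\mapsto z'(0)$ for the data $y(0)=0$, $z(0)=z_0$. Every $z_0$ is a sum of
forms with $\xi\wedge z_0=0$ or $\iota_\xi z_0=0$. In the first case the solution is
$(0,e^{-s\rho}z_0)$, whatever $c$ is. In the second it is
$y=i\rho^{-1}Y\,\xi\wedge z_0$, $z=Zz_0$, where
\[
Z=e^{-s\rho}+G(2\rho cY),\qquad Y=G\bigl(2\rho cZ+(2c'-4c^2)Y\bigr),
\]
and $G$ inverts $-\p_s^2+\rho^2$ with zero Dirichlet data, as in
Section~\ref{sec:symb}. The normal block thus depends on $c$ only through the
scalar series $Z'(0)$. Iterating these equations and using~\eqref{eq:green},
\[
Z'(0)=-\rho+4\rho^2\int_0^\infty ce^{-s\rho}\,G(ce^{-s\rho})\,ds
+(\text{terms of degree at least three in }c).
\]
Counting weights, a monomial $c_{j_1}\cdots c_{j_m}$ occurs with the power
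$\rho^{1-(j_1+1)-\dots-(j_m+1)}$. Therefore
$Z'(0)=-\rho+\sum_{j\ge1}b_j\rho^{-j-2}$, where
\[
b_1=\kappa_1c_1^2,\qquad
b_j=\kappa_jc_1c_j+(\text{a polynomial in }c_1,\dots,c_{j-1})\quad(j\ge2).
\]
The operator $G$ is symmetric, and $G(se^{-s})=\frac14(s+s^2)e^{-s}$ when $\rho=1$.
So $\kappa_j$ is a positive multiple of $\int_0^\infty s^j(s+s^2)e^{-2s}\,ds$, and
is not zero.

Now take $c=s$ for one metric. For the other, take $\tilde c_1=-1$ and choose
$\tilde c_2,\tilde c_3,\dots$ in turn so that $\tilde b_j=b_j$ for all $j$. Borel's
lemma gives a smooth $\tilde c$ with these coefficients. In both cases the metric is
defined by $F=\exp\int_0^sc\,ds$ and $t=\int_0^sF\,ds$. The normal blocks of the
two symbols agree, but $\ddot F(0)$ is $1$ for one metric and $-1$ for the other.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bdm} L. Boutet de Monvel, Boundary problems for pseudo-differential
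operators, Acta Math., 126, 11--51, 1971.
\bibitem{hor} L. H\"ormander, Pseudo-differential operators, Comm. Pure Appl.
Math., 18, 501--517, 1965.
\bibitem{jw} Y. Jin and Z. Wang, A geometric Calder\'on problem for differential
forms, arXiv:2611.24903, 2026.
\bibitem{jl} M.S. Joshi and W.R.B. Lionheart, An inverse boundary value problem
for harmonic differential forms, Asymptot. Anal., 41, 93--106, 2005;
arXiv:math/9911212. Statements are quoted from the arXiv text dated 24 June 2002.
\bibitem{jmcd} M.S. Joshi and S. McDowall, Total determination of material
parameters from electromagnetic boundary information, Pacific J. Math., 193,
107--129, 2000.
\bibitem{ky} H. Kang and K. Yun, Boundary determination of conductivities and
Riemannian metrics via local Dirichlet-to-Neumann operator, SIAM J. Math. Anal.,
34, 719--735, 2003.
\bibitem{kv} R. Kohn and M. Vogelius, Determining conductivity by boundary
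measurements, Comm. Pure Appl. Math., 37, 289--298, 1984.
\bibitem{klu} K. Krupchyk, M. Lassas and G. Uhlmann, Inverse problems for
differential forms on Riemannian manifolds with boundary, arXiv:1007.0979, 2010.
\bibitem{lu} J. Lee and G. Uhlmann, Determining anisotropic real-analytic
conductivities by boundary measurements, Comm. Pure Appl. Math., 42, 1097--1112,
1989.
\bibitem{nt} G. Nakamura and K. Tanuma, Direct determination of the derivatives of
conductivity at the boundary from the localized Dirichlet to Neumann map, Comm.
Korean Math. Soc., 16, 415--425, 2001.
\bibitem{schwarz} G. Schwarz, Hodge Decomposition: A Method for Solving Boundary
Value Problems, Lecture Notes in Math. 1607, Springer, 1995.
\bibitem{seeley} R. Seeley, The resolvent of an elliptic boundary problem, Amer.
J. Math., 91, 889--920, 1969.
\bibitem{ss} V. Sharafutdinov and C. Shonkwiler, The complete Dirichlet-to-Neumann
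map for differential forms, arXiv:1011.1194, 2010.
\bibitem{taylor} M.E. Taylor, Partial Differential Equations I: Basic Theory,
second edition, Springer, 2011.
\end{thebibliography}
\end{document}
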